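\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\overline{W}}
\newcommand{\op}{\textup{op}}
\newcommand{\spl}{\textup{sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bialgebras and the higher Segal conditions}
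\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\geq 1$, a $(2k{+}1)$-Segal object which is trivial below dimension $2k$ is the same thing as a connected $(\E_k,\E_k)$-bialgebra in spans.
Connected $(\E_{k+1},\E_k)$-bialgebras correspond in the same way to $(2k{+}2)$-Segal objects without `caps', and the caps of a 2-reduced 4-Segal object form an $R$-matrix.
\end{abstract}

\maketitle

A simplicial object $X$ is \emph{$m$-reduced} if $X_n$ is terminal for all $n\leq m$.
The $0$-reduced Segal objects are the monoids.
By a theorem of Stern, the 2-Segal objects \cite{DK} (or decomposition spaces \cite{GKT}) are the associative algebras in spans.\footnote{\cite{Stern}; the morphisms were identified by G\"odicke \cite{Godicke}.}
Here we identify the algebraic structure of $d$-Segal objects for $d\geq 3$, at the first level of reducedness where there is any.\footnote{A $(d{-}1)$-reduced $d$-Segal object is terminal, by \cref{lem degenerate}; compare \cite[Proposition 7.3.1]{Walde}.}
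If $d$ is odd, the $(d{-}2)$-reduced $d$-Segal objects are exactly the connected $(\E_p,\E_q)$-bialgebras in spans, where $p=q=(d-1)/2$.
If $d$ is even, the same holds with $p=d/2$ and $q=p-1$, provided we restrict to objects with no nontrivial \emph{caps}, meaning $d$-simplices whose inner faces are all trivial.
Each step up the Segal hierarchy thus contributes one new operation, alternately a comultiplication and a multiplication.
The precise statement, which includes morphisms, is \cref{thm main}.
Caps do occur for every even $d$ (\cref{rmk caps exist}).
We do not classify objects with caps coherently, but for $d=4$ we show that, up to homotopy, they give coquasitriangular bialgebras whose $R$-matrix is the object of caps (\cref{thm R matrix}).

The higher Segal conditions go back to Dyckerhoff and Kapranov, and their general theory is developed in \cite{Poguntke,Walde,Dyckerhoff,HL}.
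Dyckerhoff characterizes them in terms of lax monads in higher categories of iterated spans \cite{Dyckerhoff} (see also \cite{GHS}).
Hackney \cite{Hackney} showed that a $d$-Segal set is determined by its $(d{+}1)$-truncation and can be recognized in two dimensions. It is therefore an algebraic structure with finitely many operations and axioms, and one wants to know which.
In the $(d{-}2)$-reduced case the main operation is a span satisfying a polygon equation in the sense of \cite{DMH}; the link between these equations and semi-simplicial higher Segal sets appears in \cite{MM2}.
The pentagon equation has long been tied to Hopf algebras \cite{BS}, and Kashaev \cite{Kashaev} and Mihalache--Mochida \cite{MM1} built solutions of higher polygon equations from suitably commutative bialgebras.
Penney \cite{Penney} obtained lax bialgebras from double 2-Segal spaces, and a construction of lax $\E_n$-algebras from $n$-fold 2-Segal objects is announced in \cite{GHS}.
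Our main task runs the other way: we recover $d-1$ compatible operations, with all of their coherences, from a single simplicial direction.

The theorem is a source of examples.
A connected symmetric monoidal decomposition space, such as the one underlying the Connes--Kreimer Hopf algebra, determines a 4-Segal space, and the Hopf algebra of graphs determines a $d$-Segal groupoid for every $d\geq 3$ (\cref{ex examples}).
It also imposes restrictions.
For $d\geq 5$, a $d$-Segal \emph{set} with a single $(d{-}2)$-simplex is a point, though this is false for $d=4$ (\cref{cor sets}).

\section{Simplicial conventions}

Throughout, $\C$ is an $\infty$-category with finite limits, and simplicial objects are evaluated on arbitrary nonempty finite totally ordered sets.
We put $[a,b]=\{a,\dots,b\}$, $[n]=[0,n]$, and $S_i=S\setminus\{i\}$.
All congruences are modulo $2$.
An argument \emph{by duality} is one which reverses all orders.

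Our constructions are finite limits, and our conditions can be tested after applying the functors $\map(T,-)$.
Proofs are therefore written for spaces whenever this is convenient.
For $x\in X(S)$ we write $x_i\in X(S_i)$ for the restriction, and $x_{ab}=x_{ba}$ for $(x_a)_b$.
A monomorphism of spaces is an inclusion of components, so lying in its image is a property.

\subsection{Halves and orthogonality}
If $K$ is a finite ordered simplicial complex, then $X(K)$ is the limit of $X(\sigma)$ over the faces $\sigma$ of $K$.
Unions of subcomplexes are sent to pullbacks.
For $I\subset S$, let $\Lambda_I=\Lambda_I^S\subset\Delta^S$ be the union of the facets $\Delta^{S_i}$ with $i\in I$.
The two \emph{halves} of $\Delta^n$ are
\[
 H^\eps_n=\Lambda_{\{i\in[n]\,\mid\, i\equiv\eps\}}\qquad(\eps=0,1).
\]
We use the notation $Y(K)$ in the same way for multisimplicial objects $Y$.

A map $Y\to Y'$ is \emph{orthogonal} to $K\subset L$ if $Y(L)\to Y(K)\times_{Y'(K)}Y'(L)$ is an equivalence, and an object $Y$ is orthogonal to $K\subset L$ if $Y\to *$ is.
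The inclusions orthogonal to a given map are closed under pushout, composition, and retracts.
They also satisfy cancellation: if $K\subset L\subset M$ and the class contains $K\subset L$ and $K\subset M$, then it contains $L\subset M$.

\subsection{The codiagonal}\label{sec codiagonal}
Fix $j\geq 1$.
A sequence $c=(0=c_0\leq c_1\leq\dots\leq c_j=n)$ determines a \emph{box}
\[
 Q_c=\Delta^{[c_0,c_1]}\boxtimes\dots\boxtimes\Delta^{[c_{j-1},c_j]}\subset(\Delta^n)^{\boxtimes j}
\]
in the $j$-fold external product.
Let $D_n$ be the union of these boxes.
Its nondegenerate cells are the tuples $(\sigma_1,\dots,\sigma_j)$ of nonempty subsets of $[n]$ with $\max\sigma_s\leq\min\sigma_{s+1}$ for all $s<j$.
The Artin--Mazur \emph{codiagonal} \cite{AM} of a $j$-fold simplicial object $Y$ is the simplicial object
\[
 (\W Y)_n=Y(D_n).
\]
For $K\subset\Delta^n$ we have $(\W Y)(K)=Y(D(K))$, where $D(K)\subset D_n$ consists of the cells with $\sigma_1\cup\dots\cup\sigma_j\in K$.

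The nearest-point maps $[n]\to[c_{s-1},c_s]$ give a retraction $r_c\colon D_n\to Q_c$.
Every value of $Y$ is thus a natural retract of a value of $\W Y$, so $\W$ is conservative.

We call $Y$ \emph{reduced} if $Y(n_1,\dots,n_j)$ is terminal whenever some $n_s$ is $0$.
In this case $\W Y$ is $(j{-}1)$-reduced and $(\W Y)_j\simeq Y(1,\dots,1)$.

\section{Background: Segal conditions and spans}

We take the definition in the form used in \cite{HL,Hackney}, which rests on \cite{Walde}.
A proper subset of $[n]$ is \emph{gapped} if no two of its elements are consecutive.

\begin{definition}\label{def segal}
Consider the inclusions $\Lambda_I\subset\Delta^n$, for all $n$ and all gapped $I\subset[n]$ with $k+1$ elements.
A simplicial object is \emph{lower $(2k{-}1)$-Segal} if it is orthogonal to all of them.
It is \emph{lower $2k$-Segal}, \emph{upper $2k$-Segal}, or \emph{upper $(2k{+}1)$-Segal} if it is orthogonal to those with $0\notin I$, with $n\notin I$, or with $0,n\notin I$, respectively.
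It is \emph{$d$-Segal} if it is both upper and lower $d$-Segal.
\end{definition}

Only the following reformulation will be needed.
Its proof is a variant of the Wiggle Lemma of \cite{Hackney}.

\begin{lemma}\label{lem halves}
Let $d\geq 1$.
A simplicial object $X$ is $d$-Segal if and only if it is orthogonal to $H^\eps_n\subset\Delta^n$ for all $n>d$ and both $\eps$.
\end{lemma}
\begin{proof}
A $d$-Segal object is $(n{-}1)$-Segal for every $n>d$ by \cite[Proposition 2.10]{Poguntke}, and the halves of $\Delta^n$ give the lowest upper and lower $(n{-}1)$-Segal conditions.

For the converse, let $\alt(I)$ count the adjacent pairs in $S$ having exactly one member in $I\subset S$.
The gapped sets in the $d$-Segal conditions have $\alt(I)>d$.
We show by induction on $|S|$ that $X$ is orthogonal to $\Lambda_I\subset\Delta^S$ whenever $\alt(I)>d$.
If $I$ is a parity class, this is the hypothesis.
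Otherwise let $a-1,a$ be the last adjacent pair lying both inside or both outside of $I$, and put $J=I\setminus\{a\}$.
The subset $J\subset S_a$ has as many alternations as $I\subset S$.
So $X$ is orthogonal to $\Lambda_J^{S_a}\subset\Delta^{S_a}$, and to its pushout $\Lambda^S_J\subset\Lambda^S_{J\cup\{a\}}$.
We may therefore change whether $a$ belongs to $I$.
Doing so does not decrease $\alt(I)$, and moves the offending pair to the right or eliminates it.
After finitely many steps we reach a parity class.
\end{proof}

The next lemma is the retract argument of \cite{FGKPW} and \cite{Walde}.
A map of cubes is called cartesian if it is so as a cube of one higher dimension.

\begin{lemma}\label{lem retract}
Let $F_\bullet$ be a diagram of cubes, contravariant for those maps of $\Delta$ which preserve least elements (or for those which preserve greatest elements).
If $d_1\colon F_2\to F_1$ is cartesian, so is $s_0\colon F_0\to F_1$.
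\end{lemma}
\begin{proof}
By duality we consider least elements.
The map $s_0\colon F_1\to F_2$ is cartesian since it is a section of $d_1$.
It has $s_0\colon F_0\to F_1$ as a retract, by way of the inclusion $[1]\subset[2]$ and its unique retraction.
\end{proof}

The \emph{active operators} of a simplicial object $Y$ are the maps $Y_n\to Y_m$ induced by endpoint-preserving maps $[m]\to[n]$.
Its \emph{Segal operators} are the maps $Y_n\to Y_1^{\times n}$, for $n\geq 0$, which record the consecutive edges.
The two \emph{binary} operators are $d_1\colon Y_2\to Y_1$ and $Y_2\to Y_1\times Y_1$.
A map of simplicial objects is \emph{cartesian for} an operator if the naturality square is a pullback.

\begin{lemma}\label{lem binary}
If a map of $0$-reduced 2-Segal objects is cartesian for the binary active (resp.\ Segal) operator, then it is cartesian for all active (resp.\ Segal) operators.
\end{lemma}
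\begin{proof}
By the 2-Segal condition, inner face maps are base changes of $d_1\colon Y_2\to Y_1$.
Every degeneracy is a section of an inner face map, except for $Y_0\to Y_1$, which is covered by \cref{lem retract}.
Likewise $Y_n\to Y_{n-1}\times Y_1$ is a base change of $Y_2\to Y_1\times Y_1$ for $n\geq 2$, while the Segal operators with $n\leq 1$ are equivalences.
\end{proof}

Let $\Span(\C)$ be the $\infty$-category of spans in $\C$, which is symmetric monoidal under the product of $\C$.

\begin{theorem}[{\cite{Stern}, \cite[Theorem 1.1]{Godicke}}]\label{thm stern}
The $\infty$-category of algebras in $\Span(\C)$ is equivalent to the following subcategory of $\Span(\Fun(\Delta^\op,\C))$.
The objects are the 2-Segal objects.
The morphisms are the spans $Y\leftarrow G\to Y'$ whose left leg is cartesian for the active operators and whose right leg is cartesian for the Segal operators.
The $n$-ary multiplication of the algebra associated to $Y$ is $Y_1^{\times n}\leftarrow Y_n\to Y_1$. \qed
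\end{theorem}

This equivalence is induced by restriction along functors of indexing categories which do not involve $\C$, so it is natural in left exact functors.
Both sides preserve products in the variable $\C$, and their monoidal structures arise from regarding $\C$ as a commutative monoid under $\times$.
The equivalence is therefore symmetric monoidal.
Reversing all spans gives the corresponding statement for coalgebras.

\begin{definition}
For $p,q\geq 1$, an \emph{$(\E_p,\E_q)$-bialgebra} is an $\E_p$-algebra in $\E_q$-coalgebras.
Such a bialgebra in $\Span(\C)$ is \emph{connected} if the spans giving its unit and counit each have terminal apex.
\end{definition}

\section{From bialgebras to higher Segal objects}

From now on $d\geq 3$ is fixed, and
\[
 j=d-1,\qquad p=\lfloor d/2\rfloor,\qquad q=j-p.
\]
Among the directions $1,\dots,j$ of a $j$-fold simplicial object, $p$ are odd and $q$ are even.
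The odd directions will be multiplications and the even ones comultiplications.\footnote{The same alternation appears in Hadzihasanovic's observation that the smash product of the theory of monoids with itself presents bialgebras \cite{Hadzihasanovic}.}

\begin{definition}\label{def bialgebraic}
The \emph{forward} operators of a multisimplicial object $Y$ are the active operators in odd directions and the Segal operators in even directions.
The \emph{backward} operators are the Segal operators in odd directions and the active operators in even directions.
We say $Y$ is \emph{bialgebraic} if the following hold, for arbitrary degrees in the directions not mentioned.
\begin{enumerate}
\item $Y$ is 2-Segal in each direction.
\item A forward operator and a backward operator in different directions always form a cartesian square.
\end{enumerate}
A span $Y\leftarrow G\to Y'$ is \emph{admissible} if its left leg is cartesian for the forward operators and its right leg is cartesian for the backward operators.
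\end{definition}

If $Y$ and $Y'$ are bialgebraic, then so is the apex of an admissible span.
Indeed, in each direction one leg is cartesian for the active operators, which gives the first condition by \cite[Lemma 4.6]{GKT}, and the second follows by pasting pullbacks.
If $Y$ and $Y'$ are reduced then so is $G$, as one sees from the nullary Segal operators.

\begin{proposition}\label{prop bialgebras}
The $\infty$-category of connected $(\E_p,\E_q)$-bialgebras in $\Span(\C)$ is equivalent to that of reduced bialgebraic $j$-fold simplicial objects and admissible spans.
The underlying object of $Y$ is $Y(1,\dots,1)$.
\end{proposition}
\begin{proof}
Take the directions one at a time, in any order, passing to algebras for an odd direction and to coalgebras for an even one.
We claim that after a set $J$ of directions has been treated, the result is the symmetric monoidal subcategory $\mathcal V_J\subset\Span(\Fun((\Delta^\op)^J,\C))$ of bialgebraic objects and admissible spans.

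Suppose the next direction is odd, the other case being symmetric.
Apply \cref{thm stern} to $\Fun((\Delta^\op)^J,\C)$.
An algebra in $\mathcal V_J$ is a 2-Segal object $Y_\bullet$ such that $Y_1$ and all of the spans $Y_1^{\times n}\leftarrow Y_n\to Y_1$ belong to $\mathcal V_J$.
By the remark above, this says exactly that $Y$ is bialgebraic.
A morphism is a span as in \cref{thm stern} which belongs to $\mathcal V_J$ in degree $1$.
Its legs in degree $n$ are base changes of powers of its legs in degree $1$, so this is the same as an admissible span.
This proves the claim.
Treating the even directions first and using additivity \cite[Theorem 5.1.2.2]{Lurie}, we obtain the $(\E_p,\E_q)$-bialgebras.

Let $Z$ be the part of $Y$ with $n_s=0$.
Then $Z(1,\dots,1)$ is the apex of the unit or the counit, according to the parity of $s$.
Since $Z\to *$ is a Segal operator, in each remaining direction either the active or the Segal operators of $Z$ are equivalences.
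So $Z$ is terminal if and only if $Z(1,\dots,1)$ is, and connected bialgebras correspond to reduced objects.
\end{proof}

We next translate the higher Segal conditions through the codiagonal.
Fix $n$ and $\eps$, and let $I=\{i\in[n]\mid i\equiv\eps\}$.
The \emph{half} $R_c\subset Q_c$ of a box in $D_n$ consists of the cells such that $I\cap[c_{s-1},c_s]\not\subset\sigma_s$ for some $s$.
When $c$ is strictly increasing, $R_c\subset Q_c$ is an external pushout-product $h_1\square\cdots\square h_j$, where $h_s$ is the inclusion of a half of the $s$th side.

\begin{proposition}\label{prop criterion}
Let $g$ be a map of reduced $j$-fold simplicial objects.
Then $\W g$ is orthogonal to $H_n^\eps\subset\Delta^n$ if and only if $g$ is orthogonal to $R_c\subset Q_c$ for every box of $D_n$ with $c$ strictly increasing.
\end{proposition}
\begin{proof}
Orthogonality is automatic for the other boxes, by reducedness.
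Write $H=H_n^\eps$.
A cell of $D_n$ lies outside of $D(H)$ just when $I\subset\sigma_1\cup\dots\cup\sigma_j$.
For such a cell, no element of $I$ lies strictly between $\max\sigma_s$ and $\min\sigma_{s+1}$.
So the interval $[\max\sigma_s,\min\sigma_{s+1}]$ either is a single point, or contains exactly one point outside of $I$.
Calling this point $c_s$, we obtain the unique $c$ for which the cell lies in $Q_c\setminus R_c$.

The \emph{rank} of the cell is the number of $s$ with $\max\sigma_s=\min\sigma_{s+1}\in I$, and the rank of a box $Q_c$ is the number of $0<s<j$ with $c_s\in I$.
A cell of $Q_c\setminus D(H)$ has rank at most that of $Q_c$, with equality exactly when it is not in $R_c$.
Let $E_r$ consist of $D(H)$ and the cells of rank at most $r$, so that $E_{-1}=D(H)$ and $E_{j-1}=D_n$.
Then $E_r$ is obtained from $E_{r-1}$ by attaching the boxes of rank $r$ along their halves.
This proves the `if' direction.

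Conversely, suppose $g$ is orthogonal to $D(H)\subset D_n$ and, inductively, to the halves of all boxes of rank less than $r$.
By cancellation $g$ is orthogonal to $E_{r-1}\subset D_n$.
Let $Q_c$ have rank $r$, with $c$ strictly increasing, and let $\sigma$ be a cell with $r_c(\sigma)\notin R_c$.
Every element of $I$ other than $c_1,\dots,c_{j-1}$ then belongs to some $\sigma_s$.
If $c_s\in I$ with $0<s<j$, then $\max\sigma_s\geq c_s\geq\min\sigma_{s+1}$, so these three numbers are equal.
Hence $\sigma\notin E_{r-1}$.
Thus $r_c$ exhibits $R_c\subset Q_c$ as a retract of $E_{r-1}\subset D_n$.
\end{proof}

\begin{proposition}\label{prop segal iff bialgebraic}
A reduced $j$-fold simplicial object $Y$ is bialgebraic if and only if $\W Y$ is $d$-Segal.
\end{proposition}
\begin{proof}
By \cref{lem halves} and \cref{prop criterion}, $\W Y$ is $d$-Segal if and only if $Y$ is orthogonal to both halves of every box whose side lengths satisfy
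\begin{equation}\label{eq excess}
 n_1,\dots,n_j\geq 1\qquad\text{and}\qquad\textstyle\sum_s(n_s-1)\geq 2.
\end{equation}
The half of a side of length $2$ gives the binary active operator if the midpoint is in $I$, and the binary Segal operator otherwise.
Suppose $s<t$ are sides of length $2$ with only sides of length $1$ between them.
Their midpoints differ by $t-s+1$, so one of the two operators is forward and the other is backward.
Changing $\eps$ exchanges these roles.

A box satisfying \eqref{eq excess} has either such a pair of sides or a side of length at least $3$.
It follows that $\W Y$ is $d$-Segal when $Y$ is bialgebraic.

Now assume $\W Y$ is $d$-Segal.
Fix all factors of a pushout-product but one, and suppose that for each $m\geq 1$ there is a half of $\Delta^m$ which, placed in the remaining factor, gives a map orthogonal to $Y$.
Then the same is true of $\varnothing\subset\Delta^m$ for all $m\geq 0$.
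This follows by induction on $m$, since $Y$ is reduced and a half is built from smaller simplices.

Fix $s\leq t$ and factors $h_s,\dots,h_t$ of the half of a box, with $\sum_{r=s}^t(n_r-1)\geq 2$.
Apply the preceding observation in the directions $j,j-1,\dots,t+1$, and then in the directions $1,2,\dots,s-1$.
At each stage the length of the side in question can be chosen freely without disturbing the remaining halves, after changing $\eps$ if necessary.
We conclude that $Y$ is orthogonal to $h_s\square\cdots\square h_t$, for arbitrary degrees in the directions outside of $[s,t]$.

Taking $s=t$ shows that $Y$ is 2-Segal in each direction.
We prove the second condition of \cref{def bialgebraic} for directions $s<t$ by induction on $t-s$.
By \cref{lem binary} we may assume both operators are binary, and we have just seen that their square is cartesian if the degrees in the directions $s<r<t$ are all $1$.
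A Segal operator in such a direction $r$ is either forward or backward, so by induction it forms cartesian squares with one of our two operators.
The 3-cube formed by all three operators is then cartesian.
Hence if the square is cartesian in degree $n_r=1$, it is cartesian in every degree $n_r$.
Apply this to each $r$ in turn.
\end{proof}

\section{Trivial faces and caps}

In this section $X$ is a $(d{-}2)$-reduced $d$-Segal space, and $A=X_j$.
A simplex is \emph{trivial} if it is in the image of $X_0=*$.
For $0\leq a<n$, put
\[
 F_a=\bigl(\{a-1,a-3,\dots\}\cup\{a+2,a+4,\dots\}\bigr)\cap[n].
\]

\begin{lemma}\label{lem degenerate}
All degeneracy maps of $X$ are monomorphisms. Moreover:
\begin{enumerate}
\item A simplex is degenerate along the edge $\{a,a+1\}$ if and only if all of its $j$-dimensional faces containing this edge are trivial. In particular, a simplex is trivial if all of its $j$-dimensional faces are.\label{item general}
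\item A $d$-simplex $y$ is degenerate along $\{a,a+1\}$ as soon as $y_b$ is trivial for all $b\in F_a$.\label{item alternate}
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $*\to A$ is a monomorphism.
Let $S(m,m')$ be the interval $[-m,m']$ followed by $j-2$ further elements, and let $I$ consist of the first, third, fifth, \dots\ of these further elements.
The arrow $X(S(m,m'))\to X(\Lambda_I)$ is functorial for maps of $[-m,0]$ and of $[0,m']$ which preserve $0$.
The subset $I\cup\{-1,1\}$ is a parity class of $S(2,2)$, which has $d+2$ elements.
So the 3-cube formed by this arrow and the two maps $d_1$ is cartesian.
By two applications of \cref{lem retract}, so is the 3-cube formed by the arrow and the two maps $s_0$.
Its only vertex which need not be terminal is $X(S(1,1))=A$, and we find $*\times_A*\simeq *$.

This proves the lemma in dimensions up to $j$.
For $n\geq d$, replace the edge $\{a,a+1\}\subset[n]$ by a copy of $[m]$.
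When $m=2$, the set $F_a$ together with the middle vertex is a parity class in a set of $n+2$ elements.
By \cref{lem retract}, $s_a\colon X_{n-1}\to X_n$ is the base change of the corresponding degeneracy map into $X(\Lambda_{F_a})$.
The latter is a limit of degeneracy maps of lower dimension.
By induction $s_a$ is a monomorphism, and $x\in X_n$ is in its image if and only if $x_b$ is degenerate along $\{a,a+1\}$ for each $b\in F_a$.
Both statements follow.
\end{proof}

\begin{definition}\label{def cap}
A \emph{cap} is a $d$-simplex $y$ such that $y_1,\dots,y_{d-1}$ are trivial.
We say $X$ is \emph{capless} if every cap is trivial, that is, if the fiber of the inner face maps $X_d\to A^{\times(d-1)}$ over the base point is terminal.
\end{definition}

\begin{remark}\label{rmk odd}
If $d$ is odd, then $X$ is automatically capless.
Indeed, $F_0=\{2,4,\dots,d-1\}$, so a cap $y$ is a degeneracy of the trivial simplex $y_1$.
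\end{remark}

The next lemma contains the only use of caplessness in the construction of the bialgebra.

\begin{lemma}\label{lem propagation}
Suppose $X$ is capless, $y\in X_d$, and $0\leq m\leq d$.
If $y_m,y_{m-2},y_{m-4},\dots$ are trivial, then $y_b$ is trivial for all $b\leq m$.
\end{lemma}
\begin{proof}
We use the following construction three times.
Choose a $d$-simplex $z$, a vertex $i\in[d+1]$, and a neighbor $\nu(a)=i\pm1\in[d+1]$ for each $a\equiv i$ other than $i$.
Define an element of $X(H^i_{d+1})$ by placing $z$ on the $i$th facet, and on the $a$th facet the degeneracy along $\{i,\nu(a)\}$ of the face it shares with $z$.
These agree on overlaps, as two of the degenerate facets meet in a trivial $j$-simplex and all smaller faces are trivial.
Let $x\in X_{d+1}$ be the filler.
Then $x_i=z$, and for $a\equiv i$ with $a\neq i$ and $b\not\equiv i$ we have
\begin{equation}\label{eq legs}
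 x_{ab}\simeq x_{ai}\ \text{ if }b=\nu(a),\qquad x_{ab}\text{ is trivial otherwise.}
\end{equation}
For $b\not\equiv i$, \cref{lem degenerate}\eqref{item alternate} gives two facts about the facet $x_b$.
\begin{enumerate}
\item[(a)] If $b\geq 2$ and $x_{ab}$ is trivial for all $a\equiv i$ other than $b-1$, then $x_b$ is degenerate along $\{b-2,b-1\}$. Hence $x_{b-2,b}\simeq x_{b-1,b}$.
\item[(b)] If $x_{ab}$ is trivial for all $a\equiv i$, then $x_b$ is trivial, by (a) or its dual.
\end{enumerate}

\emph{Step 1: a $d$-simplex $u$ whose odd faces are trivial is itself trivial.}
It is enough to show that $u$ is a cap, so let $0<e<d$ be even.
Take $z=u$ and $i=1$, with $\nu(e+1)=2$ and $\nu(a)=0$ otherwise.
For even $b\geq 4$ the face $x_{1b}=u_{b-1}$ is trivial, so $x_b$ is trivial by \eqref{eq legs} and (b).
The only faces of $x_2$ which can be nontrivial are therefore $x_{02}$ and $x_{2,e+1}\simeq u_e$.
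In the numbering of $x_2$ these are the faces $0$ and $e$, neither of which is in $F_e$.
So $x_2$ is degenerate, with faces $e$ and $e+1$ equivalent.
Hence $u_e$ is trivial.

\emph{Step 2: the case $m=1$.}
Take $z=y$ and $i=2$, with $\nu(0)=1$ and $\nu(a)=3$ otherwise.
The odd faces of $x_1$ are $x_{12}=y_1$ and the $x_{1a}$ for even $a\geq 4$, all of which are trivial.
By Step 1, so is $x_{01}\simeq x_{02}=y_0$.

\emph{Step 3: the case $m\geq 2$.}
By induction $y_b$ is trivial for $b\leq m-2$.
Take $z=y$ and $i=m+1$, with $\nu(a)=i-1$ for $a<i$ and $\nu(a)=i+1$ for $a>i$.
By \eqref{eq legs}, fact (a) applies with $b=m$ and gives $x_{m-2,m}\simeq x_{m-1,m}\simeq y_{m-1}$.
Fact (b) applies with $b=m-2$, so this face is trivial.
\end{proof}

\section{Splitting an edge}

We now assume in addition that $X$ is capless.
An edge of a simplex can be subdivided in two obvious ways, by making either of the two new edges degenerate.
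We show that there are $j-1$ intermediate ways, one for each $0<t<j$.

Fix such a $t$, and a vertex $0<i<n$ of $S=[n]$.
If $\sigma\subset S$ is a $j$-dimensional face containing $i$, let $\ell(\sigma)$ be the number of its vertices below $i$.
Call $\sigma$ \emph{special} if
\[
 i-1\in\sigma\text{ and }\ell(\sigma)\leq t,\qquad\text{or}\qquad i+1\in\sigma\text{ and }\ell(\sigma)\geq t.
\]
Duality exchanges these two alternatives and replaces $t$ by $j-t$.
For $K\subset\Delta^S$, let $X^\spl(K)\subset X(K)$ be the subspace where the special faces contained in $K$ are trivial.
The \emph{horn at $i$} is the union of all facets other than $\Delta^{S_i}$.

\begin{lemma}[Splitting]\label{lem splitting}
The restriction $X^\spl(S)\to X^\spl(K)$ is an equivalence when $K$ is the facet $\Delta^{S_i}$, the union $V=\Delta^{S_{i-1}}\cup\Delta^{S_{i+1}}$, or the horn at $i$.
\end{lemma}
\begin{proof}
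We induct on $n$.
Let $K$ be $\Delta^{S_i}$ or $V$, and let $J\subset S\setminus\{i-1,i,i+1\}$.
The inductive hypothesis for the sets $S\setminus U$, with $\varnothing\neq U\subset J$, shows that $X^\spl(\Lambda_J)\to X^\spl(K\cap\Lambda_J)$ is an equivalence.
Hence so is
\begin{equation}\label{eq enlarge}
 X^\spl(K\cup\Lambda_J)\to X^\spl(K).
\end{equation}
In particular the statement for the horn follows from the one for $V$.

Suppose $i\leq t$.
The special faces are then just the $j$-dimensional faces containing $\{i-1,i\}$.
By \cref{lem degenerate}, $X^\spl(S)$ consists of the simplices degenerate along this edge, so it maps by equivalences to $X(S_i)$ and to $X(S_{i-1})$.
In the same way $X^\spl(S_{i+1})\simeq X(S_{i+1}\cap S_{i-1})$, and so $X^\spl(V)\simeq X(S_{i-1})$.
This settles the case $i\leq t$, and the case $n-i\leq j-t$ is dual.

We are left with $i>t$ and $n-i>j-t$, so that $n>d$.
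One half of $\Delta^n$ has the form $\Delta^{S_i}\cup\Lambda_J$, and the other has the form $V\cup\Lambda_J$.
By \eqref{eq enlarge} and the $d$-Segal condition, it remains to show that if $x\in X_n$ is trivial on the special faces in $H^\eps_n$, then it is trivial on every special face $\sigma$.

We may assume that $\sigma$ contains all vertices congruent to $\eps$ and, by duality, that $i-1\in\sigma$ and $\ell(\sigma)\leq t$.
Let $b$ be the least vertex not in $\sigma$.
Then $b\not\equiv\eps$, and $b\leq i-2$ because $i>t$.
The $d$-dimensional face $\tau=\sigma\cup\{b\}$ contains $[0,b+1]$.
Its facets $\tau_{b+1},\tau_{b-1},\dots$ lie in $H^\eps_n$, and we claim that they are special.
If $a\leq i-2$, then $\tau_a$ contains $i-1$ and $\ell(\tau_a)=\ell(\sigma)\leq t$.
The only other possibility is $a=b+1=i-1$.
Then $i+1\equiv\eps$ belongs to $\tau_a$, and $\ell(\tau_a)=i-1\geq t$.
So $x$ is trivial on all of these facets, and \cref{lem propagation} shows that it is trivial on $\tau_b=\sigma$.
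\end{proof}

We apply this to chains in $\mathbb Z^j$, with the product order.
A chain $w_0<\dots<w_j$ is \emph{null} if, for some $s$, the points $w_{s-1}$ and $w_s$ have the same $s$th coordinate.
Note that $w_\ell$ enters this condition only through its coordinates $\ell$ and $\ell+1$.
For a finite complex $K$ of chains, let
\[
 X^\flat(K)\subset X(K)
\]
be the subspace on which all null chains are trivial.\footnote{The null chains are modeled on the thin simplices of Verity's Gray tensor product, and the horns in \cref{lem turn} on his complicial horns \cite{Verity}.}
An inner vertex $v_i$ of a chain $v_0<\dots<v_n$ is a \emph{turn} if, for some $0<t<j$, the step into $v_i$ changes only coordinates greater than $t$ and the step out of $v_i$ changes only coordinates at most $t$.

\begin{lemma}\label{lem turn}
If $v_i$ is a turn of the chain $S$, then $X^\flat(S)\to X^\flat(K)$ is an equivalence when $K$ is the facet $\Delta^{S_i}$ or the horn at $i$.
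\end{lemma}
\begin{proof}
Identify $S$ with $[n]$.
Special faces are null, so $X^\flat\subset X^\spl$.
By \cref{lem splitting}, we must show that an element $x\in X^\spl(S)$ which is trivial on the null faces in $K$ is trivial on all null faces.

First let $K=\Delta^{S_i}$, and let $\sigma\ni i$ be null but not special, with $\ell=\ell(\sigma)$.
If $\ell\leq t$ then $i-1\notin\sigma$, and we let $\sigma^-$ be the result of replacing $i$ by $i-1$.
If $\ell\geq t$ we define $\sigma^+$ similarly, using $i+1$.
By the definition of a turn, $\sigma^-$ is null if $\ell<t$, and $\sigma^+$ is null if $\ell>t$.
If $\ell=t$, then $\sigma^+$ is null when the nullity of $\sigma$ is witnessed by $s=t+1$, and $\sigma^-$ is null otherwise.
By duality we may assume that $\ell\leq t$ and $\sigma^-$ is null.
The facets of $\sigma\cup\{i-1\}$ numbered $0,\dots,\ell-1$ are special, and facet $\ell+1$ is $\sigma^-\subset S_i$.
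So $x$ is trivial on these, and by \cref{lem propagation} it is trivial on facet $\ell$, which is $\sigma$.

Now let $K$ be the horn.
The only possible $j$-dimensional faces outside of $K$ are $S$, which is then special, and $S_i$.
In the latter case $n=j+1$, and by duality we may assume $i\leq t$.
Then $x$ is degenerate along $\{i-1,i\}$, so $x_i\simeq x_{i-1}$.
Also $S_i$ is null if and only if $S_{i-1}$ is, and $S_{i-1}$ lies in $K$.
\end{proof}

\section{Inverting the codiagonal}

We keep the assumptions of the previous section, and identify a finite subset of $\mathbb Z^j$ with its complex of chains.
Define
\[
 (\Phi X)(n_1,\dots,n_j)=X^\flat([n_1]\times\dots\times[n_j])\subset X(\Delta^{n_1}\times\dots\times\Delta^{n_j}).
\]
A product of order-preserving maps sends a null chain either to a null chain or to a degenerate $j$-simplex, and degenerate $j$-simplices of $X$ are trivial.
So $\Phi X$ is a $j$-fold simplicial subobject of the right-hand side, naturally in $X$.
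It is reduced by \cref{lem degenerate}, since every $j$-dimensional chain is null when some $n_s=0$.

To compare $X$ with $\W\Phi X$ we use the posets
\[
 P_n=\{v\in\mathbb Z^j\mid 0\leq v^1\leq\dots\leq v^j\leq n\}.
\]
The complex $P_n$ contains the diagonal chain, a copy of $\Delta^n$ with no null faces.
It also contains the diagonal simplicial set $B_n=\diag D_n$, which is the union of the products $[c_0,c_1]\times\dots\times[c_{j-1},c_j]$.
Since $X^\flat(B_n)=(\Phi X)(D_n)$, restriction gives maps
\begin{equation}\label{eq zigzag}
 X_n\longleftarrow X^\flat(P_n)\longrightarrow(\W\Phi X)_n,
\end{equation}
which are natural in $[n]$ and in $X$.

\begin{lemma}\label{lem left}
The left map in \eqref{eq zigzag} is an equivalence.
\end{lemma}
\begin{proof}
We use a lexicographic shelling, as in \cite{Bjorner}.
Each step of a maximal chain raises some coordinate $s$ from $m-1$ to $m$.
Label this step $(m,-s)$, order the labels lexicographically, and order the maximal chains lexicographically by their sequences of labels.
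The only constraints on such a sequence are that $(m,-s)$ must follow $(m-1,-s)$ and $(m,-s-1)$, both of which are smaller.
Call a vertex of a maximal chain $S$ a \emph{descent} if the label decreases there, and let $I$ be the set of descents.
At a descent the two steps can be exchanged, giving an earlier chain.
On the other hand, $S$ is the first maximal chain containing $I$.
So $S$ meets the union of the earlier chains in $\Lambda_I$.

Suppose a descent has incoming label $(m,-s)$ and outgoing label $(m',-s')$.
If $s\leq s'$, the inequalities defining $P_n$ would force $m'>m$.
Hence $s>s'$.
It follows that each descent is a turn, and remains one when other descents are deleted.
By \cref{lem turn}, every edge of the cube $U\mapsto X^\flat(S\setminus U)$, for $U\subset I$, is an equivalence.
Thus $X^\flat(S)\simeq X^\flat(\Lambda_I)$ whenever $I$ is nonempty.

Consequently, restriction from $P_n$ to the first maximal chain is an equivalence.
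That chain raises the coordinates in the order $j,\dots,1,j,\dots,1,\dots$.
Its vertices off the diagonal are turns, and they too can be deleted one at a time.
\end{proof}

\begin{lemma}\label{lem right}
The right map in \eqref{eq zigzag} is an equivalence.
\end{lemma}
\begin{proof}
By \cref{lem turn}, it suffices to build $P_n$ from $B_n$ by filling horns at turns.
A chain from $u$ to $w$ belongs to $B_n$ if and only if $w^s\leq u^{s+1}$ for all $s<j$.
We treat the other pairs $(u,w)$ in order of increasing $\sum_s(w^s-u^s)$, adding all chains from $u$ to $w$.

Choose $t$ with $w^t>u^{t+1}$, and write points as $v=(v',v'')$, where $v'$ consists of the first $t$ coordinates.
Call a step \emph{horizontal} if it changes only $v'$, \emph{vertical} if it changes only $v''$, and \emph{slanted} otherwise.
Since $(w',u'')\notin P_n$, no chain from $u$ to $w$ consists of horizontal steps followed by vertical steps.
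So every such chain begins in exactly one of the following two ways, where $a,b\geq 0$:
\[
 (\text{horizontal})^a(\text{vertical})^b(\text{slanted}),\qquad
 (\text{horizontal})^a(\text{vertical})^{b+1}(\text{horizontal}).
\]
Call these chains \emph{short} and \emph{long}, respectively.
In a long chain $S$, the vertex $v_i$ at the end of the displayed vertical steps is a turn.
Deleting it gives a bijection from long chains to short chains.
The inverse subdivides the first slanted step $v<z$ at the point $(v',z'')$, which does lie in $P_n$.

Let the \emph{height} of $v$ be the sum of the entries of $v''$ minus the sum of the entries of $v'$.
Order the long chains by increasing length, and then by decreasing total height of their vertices.
We add the pairs $(S,S_i)$ in this order, and must check that the facets $S_e$ with $e\neq i$ are already present.
If $v_e$ is an endpoint, then $S_e$ lies in $B_n$ or belongs to an earlier pair of endpoints.
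If $S_e$ is long, it precedes $S$.
Otherwise $S_e$ is short, and its first slanted step is the one created by deleting $v_e$.
Its long partner is obtained from $S$ by replacing $v_e$ with $(v'_{e-1},v''_{e+1})$, the unique point of greatest height between $v_{e-1}$ and $v_{e+1}$.
This partner differs from $S$ because $e\neq i$, so it precedes $S$.
\end{proof}

\begin{theorem}\label{thm main}
Let $\C$ be an $\infty$-category with finite limits, $d\geq 3$, $p=\lfloor d/2\rfloor$, and $q=d-1-p$.
Let $\mathcal S_d\subset\Fun(\Delta^\op,\C)$ be the full subcategory of capless $(d{-}2)$-reduced $d$-Segal objects.
When $d$ is odd, it contains every $(d{-}2)$-reduced $d$-Segal object.
\begin{enumerate}
\item The codiagonal is an equivalence from the $\infty$-category of reduced bialgebraic $(d{-}1)$-fold simplicial objects to $\mathcal S_d$.\label{main one}
\item The $\infty$-category of connected $(\E_p,\E_q)$-bialgebras in $\Span(\C)$ is equivalent to the wide subcategory of $\Span(\mathcal S_d)$ on the spans whose left leg is orthogonal to $H^1_d\subset\Delta^d$ and whose right leg is orthogonal to $H^0_d\subset\Delta^d$. The bialgebra corresponding to $X$ has underlying object $X_{d-1}$.\label{main two}
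\end{enumerate}
\end{theorem}
\begin{proof}
The assertion about odd $d$ is \cref{rmk odd}.
It is enough to prove \eqref{main one} for spaces, with inverse $\Phi$.
The result then holds for presheaves on $\C$, and it restricts to $\C$ because $\W$ and $\Phi$ are computed by finite limits.

Let $Y$ be reduced and bialgebraic.
Then $\W Y$ is $(d{-}2)$-reduced, and it is $d$-Segal by \cref{prop segal iff bialgebraic}.
Let $y$ be a cap in $\W Y$, and restrict it to the box of $D_d$ whose $s$th side has length $2$ and whose other sides have length $1$.
The binary active operator sends this restriction to $y_s$, which is trivial.
That operator forms a cartesian square with the degeneracy $s_0$ in an adjacent direction, so its fiber over the base point is terminal.
Thus $y$ is trivial on each of these boxes.
Since $y_0$ and $y_d$ are faces of the first and last of them, $y$ is trivial by \cref{lem degenerate}.
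So $\W Y\in\mathcal S_d$.

If $X\in\mathcal S_d$, then $\W\Phi X\simeq X$ naturally by \cref{lem left,lem right}.
In particular $\Phi X$ is bialgebraic, by \cref{prop segal iff bialgebraic}.

It remains to show that $Y\simeq\Phi X$ for $X=\W Y$.
The inclusions $D_m\subset(\Delta^m)^{\boxtimes j}$ give a natural map $\kappa\colon\diag Y\to\W Y$, and hence maps $Y(n_1,\dots,n_j)\to X(\Delta^{n_1}\times\dots\times\Delta^{n_j})$.
The value on a chain $w_0<\dots<w_j$ is the element of $Y(1,\dots,1)$ obtained by restricting to the edge $w^s_{s-1}\leq w^s_s$ in each direction $s$.
If the chain is null, one of these edges is degenerate and the value is trivial.
We thus have a natural map $\eta\colon Y\to\Phi X$.

The coordinates of an order-preserving map $[m]\to P_n$ induce a map $D_m\to D_n$.
This extends $\kappa\colon B_n\to\W D_n$ to a map $P_n\to\W D_n$, and so gives a map $X_n=Y(D_n)\to X^\flat(P_n)$.
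Its composite with the left map of \eqref{eq zigzag} is the identity, and its composite with the right map is $\W\eta$.
Hence $\W\eta$ is an equivalence, and so is $\eta$ since $\W$ is conservative.
This proves \eqref{main one}.

By \cref{prop bialgebras}, for \eqref{main two} we only have to identify the admissible spans.
Let $g$ be a map of reduced bialgebraic objects.
By \cref{prop criterion}, $\W g$ is orthogonal to $H^1_d\subset\Delta^d$ if and only if $g$ is cartesian for the binary forward operator in each direction $s$, when all other degrees are $1$.
In any direction $r\neq s$, either the long edge or the Segal operator is backward.
It exhibits our forward operator in degree $n_r$ as a base change of a power of the one in degree $1$.
So the restriction on the other degrees can be dropped, and by \cref{lem binary} the condition says that $g$ is cartesian for all forward operators.
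The same argument matches $H^0_d$ with the backward operators.
\end{proof}

\begin{example}\label{ex examples}
The theorem produces higher Segal objects from familiar combinatorial bialgebras.
\begin{enumerate}
\item A symmetric monoidal decomposition space $Z$ in the sense of \cite{GKT} is a commutative algebra in coalgebras in spans.
If $Z_0$ is contractible, it therefore determines a 2-reduced 4-Segal space $X$ with $X_3=Z_1$.
Rooted forests, which give the Connes--Kreimer Hopf algebra, are an instance.
\item For any $j\geq 2$, let $Y(n_1,\dots,n_j)$ be the groupoid of finite graphs with vertices labeled by $\prod_s\{1,\dots,n_s\}$, such that adjacent vertices have the same odd coordinates.
Active operators relabel, and outer faces pass to induced subgraphs.
The Segal operators in odd directions are equivalences, and the fiber of an active operator in an even direction is a product over the vertices.
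So $Y$ is bialgebraic, and $\W Y$ is a $(j{+}1)$-Segal groupoid whose $j$-simplices are the finite graphs.
\item Let $Y(n_1,n_2,n_3)$ be the set of words in the alphabet $\prod_s\{1,\dots,n_s\}$ whose second coordinates weakly increase.
Now the Segal operators in the even direction are bijections, and the fibers of active operators in odd directions are products over the letters.
So $\W Y$ is a 2-reduced 4-Segal set with $(\W Y)_3=\mathbb N$.\label{ex words}
\end{enumerate}
\end{example}

\section{Simplicial sets and $R$-matrices}

We no longer assume that $X$ is capless.
For a $0$-reduced simplicial object $X$, let $\Omega X$ be the simplicial object whose $n$-simplices form the fiber of $d_0\colon X_{n+1}\to X_n$ over the trivial simplex.

\begin{lemma}\label{lem loops}
If $X$ is $(d{-}2)$-reduced and $d$-Segal, then $\Omega X$ is $(d{-}3)$-reduced and $(d{-}1)$-Segal, and $(\Omega X)_{d-2}\simeq X_{d-1}$.
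\end{lemma}
\begin{proof}
Only the Segal condition needs an argument.
Let $n\geq d$, and let $I$ be a parity class of $S=[1,n+1]$.
We must compare the fibers of $X_{n+1}\to X(S)$ and of $X(\Lambda_I^{[n+1]})\to X(\Lambda_I^S)$.
If $I$ consists of the even elements, then $I\cup\{0\}$ is a parity class, and these two maps form a cartesian square.
If $I$ consists of the odd elements, then $X_{n+1}\simeq X(\Lambda_I^{[n+1]})$, and we need to know that an $n$-simplex with trivial even faces is trivial.
This is the $d$-Segal condition for $n>d$, and follows from \cref{lem degenerate}\eqref{item alternate} with $a=0$ for $n=d$.
\end{proof}

In particular, for even $d\geq 4$ the object $X_{d-1}$ is an $(\E_q,\E_q)$-bialgebra even in the presence of caps.

\begin{corollary}\label{cor sets}
If $d\geq 5$, then a $d$-Segal set with exactly one $(d{-}2)$-simplex is a point.
\end{corollary}
\begin{proof}
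By \cref{lem degenerate} it suffices to show that $A=X_{d-1}$ is a point, and by \cref{lem loops} we may assume $d=5$.
Then $X=\W Y$ for a reduced bialgebraic 4-fold simplicial set $Y$.
Put $Z_{m,n}=Y(m,n,1,1)$.

Since $A$ is an $\E_2$-algebra in coalgebras, its multiplication is equivalent to the opposite multiplication as a map of coalgebras.
By \cref{thm stern}, there is an automorphism $\beta$ of $Z_{2,\bullet}$ which preserves the inner face map to $Z_{1,\bullet}$ and exchanges the two outer ones.
Reading the directions of $Y$ in another order makes $A$ an $\E_2$-coalgebra in algebras, and gives a similar automorphism $\gamma$ of $Z_{\bullet,2}$.

An element of $Z_{2,2}$ has a $2\times2$ matrix of entries in $A$.
The two Segal operators form a cartesian square, and a 2-simplex of a $0$-reduced 2-Segal set with a trivial outer edge is degenerate \cite{FGKPW}.
So for $a\in A$ there are unique elements $z,z'\in Z_{2,2}$ with entries
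$\left(\begin{smallmatrix}a&*\\ *&a\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}*&a\\ a&*\end{smallmatrix}\right)$.
It follows that $\beta z=z'=\gamma z$.
Thus $z$ and $z'$ have the same inner faces in both directions.
The two active operators also form a cartesian square, so $z=z'$ and $a=*$.
\end{proof}

The bound on $d$ is sharp by \cref{ex examples}\eqref{ex words}.
We turn finally to the meaning of caps when $d=4$.
The equations below are between morphisms in the homotopy category of $\Span(\C)$.
We write them with variables, using $a'\otimes a''$ for the coproduct of $a$, and $1$ and $\epsilon$ for the unit and counit.
Each variable is used exactly once, so this notation makes sense in any symmetric monoidal category.

\begin{theorem}\label{thm R matrix}
Let $X$ be a 2-reduced 4-Segal object, $A=X_3$, and let $R\colon A\otimes A\to *$ be the span given by the caps and their two outer faces.
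Then $A$ is a bialgebra in the homotopy category of $\Span(\C)$, and
\begin{gather*}
 R(a,1)=\epsilon(a)=R(1,a),\qquad R(b',f')\,b''f''=f'b'\,R(b'',f''),\\
 R(ab,f)=R(a,f')R(b,f''),\qquad R(a,cf)=R(a',f)R(a'',c).
\end{gather*}
The span $T\colon A^{\otimes3}\to A^{\otimes2}$ with apex $X_4$, from the even faces to the odd faces, is
\[
 T(a,e,f)=R(a'',f')\;a'e'\otimes f''e''.
\]
\end{theorem}

These are the axioms for a coquasitriangular bialgebra \cite[\S2.2]{Majid}, apart from invertibility of $R$.
Solutions of the hexagon equation built from bicharacters of abelian groups were found by Kashaev \cite{Kashaev}.

\begin{proof}
Apply \cref{thm main} with $d=3$ to $\Omega X$ and to the dual construction, which uses the last face in place of the first.
As $D_3$ has just two boxes without a side of length $0$, we obtain
\[
 T(a,e,1)=ae'\otimes e''\qquad\text{and}\qquad T(1,e,f)=e'\otimes(e''\star f).
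\]
Here each of the two products forms a bialgebra with the coproduct $T(1,-,1)$, and the unit and counit are given by the base point.

The equivalences $X(H_5^0)\simeq X_5\simeq X(H_5^1)$ say that the following two recipes define the same morphism $(a,b,c,e,f,g)\mapsto(o_1,o_2,o_3)$:
\begin{alignat*}{3}
 (u,v)&=T(a,b,c),\qquad&(o_1,w)&=T(u,e,f),\qquad&(o_2,o_3)&=T(v,w,g);\\
 (\bar u,\bar v)&=T(c,f,g),\qquad&(\bar w,o_3)&=T(b,e,\bar v),\qquad&(o_1,o_2)&=T(a,\bar w,\bar u).
\end{alignat*}
The inputs are the faces $x_{01},x_{03},x_{05},x_{23},x_{25},x_{45}$ of a 5-simplex $x$, and the outputs are $x_{12},x_{14},x_{34}$.
Put $M=(\id\otimes\epsilon)T$ and $\rho=(\epsilon\otimes\epsilon)T$, so that $R(a,c)=\rho(a,1,c)$.
We specialize by setting some inputs to $1$ and applying $\epsilon$ to some outputs:
\[
\begin{array}{lll}
 b=c=g=1,&\epsilon\text{ on }o_2\colon& T(a,e,f)=M(a,e',f')\otimes(e''\star f''),\\[2pt]
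 a=c=f=1,&\epsilon\text{ on }o_2,o_3\colon& b'e'\,\rho(b'',e'',g)=M(b,e,g),\\[2pt]
 b=f=g=1,&\epsilon\text{ on }o_1,o_2,o_3\colon& \epsilon(e)R(a,c)=\rho(a,e,c).
\end{array}
\]
Together these give $T(a,e,f)=R(a'',f')\,a'e'\otimes(e''\star f'')$.

Next, setting $a=g=1$ and applying $\epsilon$ to $o_1$ and $o_3$ gives
\[
 R(b',f')\,(b''\star c)(e\star f'')=\bigl((b'e)\star(cf')\bigr)\,R(b'',f'').
\]
For $b=f=1$ this reads $ce=e\star c$, which yields the formula for $T$.
For $c=e=1$ it is the commutation rule in the statement.
Finally, setting $e=g=1$ and applying $\epsilon$ to all outputs gives
\[
 R(a'b,f)R(a'',c)=R(a,cf')R(b,f''),
\]
whose cases $c=1$ and $b=1$ are the two multiplicativity rules.
The normalization of $R$ follows from the first display of the proof.
\end{proof}

\begin{remark}\label{rmk caps exist}
Caplessness cannot be omitted from \cref{thm main} for any even $d=2k\geq 4$.
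Let $X_n$ be the groupoid of finite sets in which each element is labeled by a set of $2k$ of the $n+1$ sides of the polygon with vertices $0,\dots,n$.
A map $[m]\to[n]$ induces a function from the sides for $[n]$ to the sides for $[m]$; for instance, deleting a vertex merges the two sides adjacent to it.
We apply this function to the labels, discarding every element on whose label it is not injective.
The result is a $(d{-}2)$-reduced simplicial groupoid.

To see that $X$ is $2k$-Segal, let $I\subset[n]$ be gapped with $k+1$ elements, and not contain both $0$ and $n$.
The pairs of sides adjacent to the elements of $I$ are disjoint.
The cube $U\mapsto X([n]\setminus U)$, for $U\subset I$, splits as a product according to which unpaired sides a label uses and how many sides it uses from each pair.
A label has only $2k$ sides, so it either avoids some pair or meets at least two pairs in a single side.
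In the first case the factor is constant in one direction.
In the second, it consists of cartesian squares, each expressing that two independent 2-colorings of a set amount to one 4-coloring.
Either way the factor is cartesian.

Now consider the one-element set in $X_d$ labeled by all sides other than the side from $0$ to $d$.
Its inner faces are empty and its outer faces are not, so it is a nontrivial cap.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Artin and B.~Mazur, \emph{On the van Kampen theorem}, Topology \textbf{5} (1966), 179--189.

\bibitem{BS}
S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

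\bibitem{DMH}
A.~Dimakis and F.~M\"uller-Hoissen, \emph{Simplex and polygon equations}, SIGMA \textbf{11} (2015), 042.

\bibitem{Dyckerhoff}
T.~Dyckerhoff, \emph{Cyclic polytopes, orientals, and correspondences: some aspects of higher Segal spaces}, arXiv:2505.02051.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Mathematics, vol.~2244, Springer, 2019.

\bibitem{FGKPW}
M.~Feller, R.~Garner, J.~Kock, M.~U. Proulx, and M.~Weber, \emph{Every 2-Segal space is unital}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: Basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem{Godicke}
J.~G\"odicke, \emph{An $\infty$-category of 2-Segal spaces}, arXiv:2407.13357.

\bibitem{GHS}
J.~G\"odicke, Q.~P. Ho, and W.~H. Stern, \emph{The $(\infty,\infty)$-category of spans}, arXiv:2608.29495.

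\bibitem{Hackney}
P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, arXiv:2607.24476.

\bibitem{HL}
P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem{Hadzihasanovic}
A.~Hadzihasanovic, \emph{A topological perspective on interacting algebraic theories}, arXiv:1701.00658.

\bibitem{Kashaev}
R.~Kashaev, \emph{On realizations of Pachner moves in 4d}, J. Knot Theory Ramifications \textbf{24} (2015).

\bibitem{Lurie}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Majid}
S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem{MM1}
S.~M. Mihalache and T.~Mochida, \emph{Constructing solutions of simplex equations from polygon equations}, arXiv:2510.12905.

\bibitem{MM2}
S.~M. Mihalache and T.~Mochida, \emph{Cohomology for solutions of polygon equations}, arXiv:2608.17263.

\bibitem{Penney}
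M.~D. Penney, \emph{The universal Hall bialgebra of a double 2-Segal space}, arXiv:1711.10194.

\bibitem{Poguntke}
T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, arXiv:1709.06510.

\bibitem{Stern}
W.~H. Stern, \emph{2-Segal objects and algebras in spans}, arXiv:1905.06671.

\bibitem{Verity}
D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~905.

\bibitem{Walde}
T.~Walde, \emph{Higher Segal spaces via higher excision}, arXiv:1906.10619.

\end{thebibliography}

\end{document}
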